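# A short proof of the Wilks theorem for integrated local likelihood, with a corrected constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härdle and Huang state that their integrated likelihood ratio statistic $T$ for generalized partially linear models is asymptotically $\chi^2_d$, where $d+1$ is the trace of a smoothing matrix. We show that this is false as stated, and give a short, self-contained proof of the correct theorem: $T/\rho$ is asymptotically $\chi^2_{d/\rho}$, for an explicit kernel constant $\rho<1$. The proof covers all canonical exponential families, all polynomial degrees and their whole bandwidth range. It does not need their orthogonality assumption, and it never analyses the maximum likelihood estimator.

## 1. Introduction

Härdle and Huang [1] consider an exponential-family regression with canonical parameter $z^\top\alpha+m(x)$. They test whether $m$ is constant by integrating a local polynomial likelihood ratio over $x$.

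Their main result is Theorem 5 of [1]; their Theorem 3 is the case without $z$. The bandwidth satisfies $h\to0$ and $nh^3\to\infty$, and the matrix $Z$ of linear covariates is orthogonal to the intercept and to $x$. The conclusion is that the statistic $T$ is asymptotically $\chi^2_d$ with $d=\operatorname{tr}H-1$, where $H$ is the smoothing matrix of Huang and Chen [2]. Since $d\to\infty$, this means

$$\frac{T-d}{\sqrt{2d}}\Rightarrow N(0,1). \tag{1}$$

Equivalently, the Kolmogorov distance from $T$ to $\chi^2_d$ tends to zero. This is the convention of [3], and it is what justifies $\chi^2_d$ critical values.

**Previous work.** The only argument for (1) that we know is the one in [1]. It expands the local estimators, reduces $T$ to a quadratic form, and appeals to the "asymptotic idempotence" of $H$ from [2]. That property concerns $H-H^2$ applied to a smooth mean vector. Statement (1) needs $\operatorname{tr}(H-H^2)=o(\operatorname{tr}H)$, which we show is false.

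Normal or rescaled chi-square limits are known for related but different statistics. See Fan, Zhang and Zhang [3], Härdle, Mammen and Müller [4], and Li and Liang [5]. The usual route to such results is a uniform stochastic expansion of the estimators, followed by a limit theorem for quadratic forms such as de Jong's [6].

**What is new.**

1. *A correction.* The limit in (1) is $N(0,\rho)$, with $\rho<1$ for every kernel and every degree. So the printed theorem cannot be proved. We prove the corrected theorem under design conditions that [1] does not list, and which we state explicitly.
2. *A simpler proof.* One orthogonal projection and a scalar convexity inequality replace all consistency arguments and expansions for the estimators. The same projection disposes of $\alpha$, so Theorems 3 and 5 of [1] need only one argument. The remaining quadratic form is a 1-dependent sum, so Lyapunov's central limit theorem suffices. No result from the smoothing literature is used.

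**Borrowed ideas.** Lemma 1 is an instance of weak convex duality; a dual description of the logistic likelihood ratio is used in [7]. The blocking in Step 3 is Bernstein's method, as in [8]. Rescaling a chi-square by a kernel constant follows [3]. Equivalent kernels for $H$ are studied in [9]. For local linear fits, our constants $\kappa_1,\kappa_2$ appear as trace and variance constants in [2, Theorems 4(c) and 3(d)].

## 2. The theorem

### Model

The covariates $x_i\in[0,1]$ and $z_i\in\mathbb R^k$ are deterministic and uniformly bounded, and may depend on $n$. We allow $k=0$. Random covariates are treated in Section 4.

The responses $y_i$ are independent, from a nondegenerate exponential family with log-likelihood $\ell_i(\theta)=y_i\theta-b(\theta)$. We set $b=+\infty$ outside the natural parameter space. A known dispersion is absorbed by rescaling $y_i$ and $b$.

We work under the null hypothesis. The true parameters $\theta_i=a_0+z_i^\top\alpha_0$ lie in a fixed compact subset of the interior of the parameter space. Put

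$$\varepsilon_i=y_i-b'(\theta_i),\qquad v_i=b''(\theta_i)=\operatorname{Var}\varepsilon_i .$$

Throughout, $c$ and $C$ are positive constants independent of $n$, and $n$ is large. In particular $c\le v_i\le C$.

### Statistic

Let $K$ be a symmetric probability density of bounded variation that vanishes outside $[-1,1]$. This includes the Lipschitz kernels of [1]. Fix $p\ge0$. Let $\varphi(u)\in\mathbb R^{p+1}$ be the vector of orthonormal polynomials of degrees $0,\dots,p$ for $K(u)\,du$; its first entry is $1$. With $K_h=K(\cdot/h)/h$, put

$$\varphi_i(x)=\varphi\Big(\frac{x_i-x}{h}\Big),\qquad w_i(x)=c_iK_h(x_i-x).$$

Here $c_i\in[1,2]$ is the boundary correction of [1], chosen so that $\int_0^1w_i=1$. Integrals in $x$ are over $[0,1]$. The statistic is

$$T=2\sup_{\alpha,\beta(\cdot)}\int\sum_i w_i(x)\,\ell_i\big(z_i^\top\alpha+\varphi_i(x)^\top\beta(x)\big)\,dx-2\sup_{a,\alpha}\sum_i\ell_i(a+z_i^\top\alpha).$$

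The estimating equations (7) and (18) of [1] are the stationarity conditions of the first problem, which is concave. We take $\beta$ square integrable. Allowing all measurable $\beta$ would not affect the proof, because the normal equations for $\beta$ hold at each $x$ separately.

Define

$$G(x)=\sum_i v_iw_i(x)\varphi_i(x)\varphi_i(x)^\top,\qquad A_{ij}=\sqrt{v_iv_j}\int w_iw_j\,\varphi_i^\top G^{-1}\varphi_j\,dx .$$

The matrix $H$, called $H_p^*$ in [1], is $A$ with every $v_i$ replaced by $1$. Thus $A=H$ if $k=0$ or the family is Gaussian. Weighted least squares at each $x$ gives

$$u^\top(I-H)u=\min_{\beta(\cdot)}\int\sum_iw_i\,(u_i-\varphi_i^\top\beta)^2\,dx\qquad(u\in\mathbb R^n). \tag{2}$$

Since $H$ is positive semidefinite, it follows that $0\preceq H\preceq I$.

### Design conditions

- **(D1)** $cI\preceq n^{-1}\sum_iw_i(x)\varphi_i(x)\varphi_i(x)^\top\preceq CI$ for all $x\in[0,1]$.
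- **(D2)** If $k\ge1$, the smallest eigenvalue $\lambda_n$ of $Z^\top(I-H)Z$ tends to infinity. Here $Z$ has rows $z_i^\top$.
- **(D3)** There are positive Lipschitz functions $q_0,q$ on $[0,1]$ such that, uniformly in $t$,
$$\frac1n\sum_{x_i\le t}1=\int_0^tq_0+O(n^{-1/2}),\qquad \frac1n\sum_{x_i\le t}v_i=\int_0^tq+O(n^{-1/2}).$$

Conditions (D1) and (D2) say that $\beta$ and $\alpha$ are estimable. In [1] the corresponding information matrices are inverted without comment. Condition (D3) is used only to evaluate traces. For random designs, its first half follows from the smooth positive design density assumed in [2]. Its second half is the same requirement with variance weights.

### Result

Let $\psi=K\varphi$, and set

$$\Gamma(t)=\int_{\mathbb R}\psi(u)^\top\psi(u+t)\,du,\qquad \kappa_1=\Gamma(0),\qquad\kappa_2=\int_{\mathbb R}\Gamma^2,\qquad\rho=\frac{\kappa_2}{\kappa_1}.$$

**Theorem.** *Assume (D1), (D2) and $h\to0$.*

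*(a) If $nh^2\to\infty$, then*
$$\frac{T-\operatorname{tr}A}{\sqrt{2\operatorname{tr}A^2}}\Rightarrow N(0,1).$$

*(b) If (D3) holds and $nh^3\to\infty$, then $d=\operatorname{tr}H-1\sim\kappa_1/h$ and*
$$\frac{T-d}{\sqrt{2d}}\Rightarrow N(0,\rho).$$
*Moreover, $0<\rho<1$ for every $K$ and $p$.*

Recall that $(\chi^2_r-r)/\sqrt{2r}\Rightarrow N(0,1)$ as $r\to\infty$. So (b) is the chi-square approximation

$$\sup_t\big|\Pr(T/\rho\le t)-\Pr(\chi^2_{d/\rho}\le t)\big|\to0 .$$

It also shows that the test of [1] at nominal level $\gamma<1/2$ has limiting size

$$1-\Phi\big(\Phi^{-1}(1-\gamma)/\sqrt\rho\big)<\gamma .$$

Two weaker readings of the claim in [1] therefore do hold: $T/d\to1$ in probability, and their test does not asymptotically exceed its nominal level.

## 3. Proof

The vectors $\varphi_i(x)$ are bounded wherever $w_i(x)>0$. By (D1) and the boundedness of $K$, uniformly in $x$,

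$$G(x)^{-1}=O(1/n),\qquad\sum_iw_i(x)\le Cn,\qquad w_i(x)\le C/h. \tag{3}$$

An interval of length $O(h)$ contains $O(nh)$ design points. To see this, integrate the middle inequality over the $h$-neighbourhood of the interval.

### Step 1. A maximized likelihood is almost a squared projection

Let $\nu$ be the measure on $\{1,\dots,n\}\times[0,1]$ with density $v_iw_i(x)$. Write $\|\cdot\|$, $\|\cdot\|_3$ and $\|\cdot\|_\infty$ for the norms of $L^2(\nu)$, $L^3(\nu)$ and $L^\infty(\nu)$. Write $P_L$ for the orthogonal projection onto a closed subspace $L\subset L^2(\nu)$. We regard a vector in $\mathbb R^n$ as a function of $(i,x)$ that does not depend on $x$.

Put $\eta_i=\varepsilon_i/v_i$ and

$$B_i(t)=\frac2{v_i}\{b(\theta_i+t)-b(\theta_i)-tb'(\theta_i)\}.$$

Each $B_i$ is convex and nonnegative. By Taylor's theorem there are constants $t_0,C_0>0$ with

$$|B_i(t)-t^2|\le C_0|t|^3\qquad(|t|\le t_0). \tag{4}$$

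Moving from $\theta_i$ to $\theta_i+f_i(x)$ changes twice the integrated log-likelihood by

$$\Lambda(f)=2\langle\eta,f\rangle-\int B_i(f_i(x))\,d\nu .$$

Consider the subspaces

$$S=\{\varphi_i(x)^\top\beta(x)\},\qquad M=S+\{Z\alpha\},\qquad M_0=\{a\mathbf 1+Z\alpha\}.$$

They are closed, by (D1). Since $(\theta_i)\in M_0\subset M$ and $\int w_i=1$,

$$T=\sup_M\Lambda-\sup_{M_0}\Lambda. \tag{5}$$

**Lemma 1.** *There are constants $\delta,C>0$ such that the following holds for every closed subspace $L$. If $g=P_L\eta$ satisfies $\|g\|_\infty\le\delta$, then*
$$\Big|\sup_L\Lambda-\|g\|^2\Big|\le C\|g\|_3^3 .$$

*Proof.* For $f\in L$ we have $\langle\eta,f\rangle=\langle g,f\rangle$, so

$$\Lambda(f)=\int\{2gf-B_i(f)\}\,d\nu .$$

Taking $f=g$ and using (4) gives the lower bound.

For the upper bound we maximize the integrand pointwise. Let $0<|s|\le\delta$, with $\delta$ small. The concave function $t\mapsto2st-B_i(t)$ vanishes at $0$. At $t=\pm3s$ it is at most $-3s^2+27C_0|s|^3<0$, so it is negative for $|t|\ge3|s|$. For $|t|\le3|s|$, (4) gives

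$$2st-B_i(t)\le 2st-t^2+27C_0|s|^3\le s^2+27C_0|s|^3 .$$

The final bound thus holds for all $t$. It also holds for $s=0$, because $B_i\ge0$. Put $s=g$ and integrate. ∎

### Step 2. Reduction to a quadratic form

Let $P=P_S$. Explicitly,

$$(Pf)_i(x)=\varphi_i(x)^\top G(x)^{-1}\sum_jv_jw_j(x)\varphi_j(x)f_j(x).$$

By (3), $\|Pf\|_\infty\le C\|f\|_\infty$. The space $M$ is the orthogonal sum of $S$ and $R=\{(I-P)Z\alpha\}$, so $P_M\eta=P\eta+P_R\eta$.

**The finite-dimensional parts.** Let $L$ be $R$ or $M_0$. For a unit vector $e\in L$, Jensen's inequality gives

$$E\langle\eta,e\rangle^2=\sum_iv_i\Big(\int w_ie_i\,dx\Big)^2\le1 .$$

Hence $E\|P_L\eta\|^2\le\dim L\le k+1$.

Next, $\|f\|_\infty\le o(1)\|f\|$ uniformly over $f\in L$. Indeed, let $f=(I-P)Z\alpha$ or $f=a\mathbf1+Z\alpha$. In both cases $f-Z\alpha\in S$, so (2) gives $\|f\|^2\ge c\lambda_n|\alpha|^2$. In the first case $\|f\|_\infty\le C|\alpha|$. In the second, $\|f\|_\infty\le|a|+C|\alpha|$, and $|a|\le C(n^{-1/2}\|f\|+|\alpha|)$ by the triangle inequality. Therefore

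$$\|P_L\eta\|=O_p(1),\qquad\|P_L\eta\|_\infty=o_p(1),\qquad\|P_L\eta\|_3^3=o_p(1). \tag{6}$$

**The local polynomial part.** Put $U(x)=\sum_iw_i(x)\varphi_i(x)\varepsilon_i$. Then $(P\eta)_i=\varphi_i^\top G^{-1}U$, and

$$Q:=\|P\eta\|^2=\int U^\top G^{-1}U\,dx=\xi^\top A\xi,\qquad\text{where }\xi_i=\varepsilon_i/\sqrt{v_i}.$$

Label the design points in increasing order. We have $U(x)=h^{-1}\sum_i\psi((x_i-x)/h)\,c_i\varepsilon_i$, and $\psi$ has bounded variation. Summation by parts and Kolmogorov's maximal inequality give

$$\|P\eta\|_\infty\le\frac Cn\sup_x|U(x)|\le\frac C{nh}\max_{j\le n}\Big|\sum_{i\le j}c_i\varepsilon_i\Big|=O_p\Big(\frac1{\sqrt n\,h}\Big)=o_p(1). \tag{7}$$

If $u\in\mathbb R^n$ has Euclidean norm $|u|=t_0$, then by (4),

$$E\exp(\pm u^\top\varepsilon)=\exp\Big\{\tfrac12\sum_iv_iB_i(\pm u_i)\Big\}\le C.$$

By homogeneity, $E|u^\top\varepsilon|^r\le C_r|u|^r$ for all $u$ and all $r\ge1$. By (3), $\sum_iw_i(x)^2\le Cn/h$, so

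$$E|U(x)|^r\le C_r(n/h)^{r/2}. \tag{8}$$

In particular,

$$E\|P\eta\|_3^3\le Cn^{-2}\int E|U|^3\,dx\le C(nh^3)^{-1/2}.$$

By (6) and (7), Lemma 1 applies to both $M$ and $M_0$ with probability tending to one. Since $nh^2\to\infty$, (5) becomes

$$T=Q+O_p\big(1+(nh^3)^{-1/2}\big)=Q+o_p(h^{-1/2}). \tag{9}$$

### Step 3. The quadratic form is asymptotically normal

By (3), $|A_{ij}|\le C/(nh)$. Also $A_{ij}=0$ if $|x_i-x_j|>2h$, so each row has $O(nh)$ nonzero entries. The identity $P\mathbf1=\mathbf1$ gives $\sum_jA_{ij}\sqrt{v_j}=\sqrt{v_i}$. These facts, with Cauchy–Schwarz for the lower bound, yield

$$\frac c{nh}\le\sum_jA_{ij}^2\le\frac C{nh}.$$

Hence $\operatorname{tr}A^2\asymp1/h$. The $\xi_i$ are independent and standardized, with bounded fourth moments. So $EQ=\operatorname{tr}A$ and

$$\operatorname{Var}Q=2\operatorname{tr}A^2+\sum_iA_{ii}^2(E\xi_i^4-3)=2\operatorname{tr}A^2+O\Big(\frac1{nh^2}\Big).$$

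Divide $[0,1]$ into $J=\lfloor1/(3h)\rfloor$ equal intervals $I_j$. Let $Y_j$ be $\int_{I_j}U^\top G^{-1}U\,dx$ minus its mean. Then $Q-EQ=\sum_jY_j$ and $\operatorname{Var}Q\asymp J$. By (3), (8) and Minkowski's inequality, $EY_j^4\le C$. No response enters two nonadjacent $Y_j$.

Delete every $m$-th term, where $m=\lceil J^{1/4}\rceil$. The deleted terms are independent, so their sum has variance $O(J/m)=o(J)$. The remaining terms form $O(J/m)$ independent block sums, with total variance $(1+o(1))\operatorname{Var}Q$. Each block sum has fourth moment $O(m^4)$. The Lyapunov ratio is therefore

$$O\big((J/m)\,m^4/J^2\big)=O(m^3/J)\to0.$$

So $(Q-\operatorname{tr}A)/\sqrt{2\operatorname{tr}A^2}\Rightarrow N(0,1)$. Together with (9), this proves (a).

### Step 4. The constants

By (D3) and integration by parts, every function $F$ of bounded total variation $V(F)$ satisfies

$$\Big|\frac1n\sum_iv_iF(x_i)-\int_0^1Fq\Big|\le\frac C{\sqrt n}\big(\sup|F|+V(F)\big). \tag{10}$$

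Put $\tau=h+1/(\sqrt n\,h)$. For $x\in[2h,1-2h]$ we have $w_j(x)=K_h(x_j-x)$ for all $j$. For such $x$, (10) and $\int K\varphi\varphi^\top=I$ give

$$G(x)=n\{q(x)I+O(\tau)\}.$$

Call $i$ interior if $x_i\in[3h,1-3h]$. For interior $i$ and $|x_j-x_i|\le2h$, substitution into the definition of $A$ gives

$$A_{ij}=\frac{\sqrt{v_iv_j}}{nh\,q(x_i)}\Big\{\Gamma\Big(\frac{x_j-x_i}h\Big)+O(\tau)\Big\}.$$

Write $\pi_i=v_i/(nq(x_i))$. The function $\Gamma$ vanishes outside $[-2,2]$ and inherits bounded variation from $\psi$. Applying (10) to the sum over $j$, we obtain

$$hA_{ii}=\pi_i\{\kappa_1+O(\tau)\},\qquad h\sum_jA_{ij}^2=\pi_i\{\kappa_2+O(\tau)\}.$$

By (10) with $F=1/q$, $\sum_i\pi_i=1+O(n^{-1/2})$. The $O(nh)$ noninterior indices contribute $O(h)$ to this sum. By Step 3, they contribute $O(1)$ to $\operatorname{tr}A$ and to $\operatorname{tr}A^2$. Thus

$$h\operatorname{tr}A=\kappa_1+O(\tau),\qquad h\operatorname{tr}A^2=\kappa_2+O(\tau). \tag{11}$$

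Replacing $(v_i,q)$ by $(1,q_0)$ gives (11) for $H$ as well.

If $nh^3\to\infty$, then $\tau/h=o(h^{-1/2})$. Hence $d\sim\kappa_1/h$, $\operatorname{tr}A-d=o(h^{-1/2})$ and $\operatorname{tr}A^2/d\to\rho$. The limit in (b) now follows from (a).

It remains to show that $0<\rho<1$. The Fourier transform of $\Gamma$ is

$$\widehat\Gamma(\omega)=\Big|\int e^{\mathrm i\omega u}\varphi(u)K(u)\,du\Big|^2 .$$

Bessel's inequality in $L^2(K\,du)$ gives $0\le\widehat\Gamma\le1$. The function $\widehat\Gamma$ is continuous, equals $1$ at $0$, and tends to $0$ at infinity. So it lies strictly between $0$ and $1$ on some interval. By Plancherel's theorem,

$$0<2\pi\kappa_2=\int\widehat\Gamma^{\,2}<\int\widehat\Gamma=2\pi\kappa_1 .$$

This completes the proof of the theorem. ∎

## 4. Checking the design conditions

### Random covariates

**Proposition.** *Let $(x_i,z_i)$ be i.i.d. Suppose that $x$ has a density $q_0$, that $q_0$ and $q=q_0E(v\mid x)$ are positive and Lipschitz on $[0,1]$, and that $\Sigma=E\operatorname{Var}(z\mid x)$ is positive definite. Let $h\to0$ and $nh^2\to\infty$. For each $\epsilon>0$, conditions (D1)–(D3) hold with probability at least $1-\epsilon$ for large $n$, with constants depending on $\epsilon$.*

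*Proof.* **(D3).** The Dvoretzky–Kiefer–Wolfowitz inequality [10] implies that the expected uniform error of an empirical distribution function is at most $C/\sqrt n$, with $C$ universal. This gives the first half of (D3).

For the second half, write $v\mathbf1\{x\le t\}=\int_0^C\mathbf1\{v>s,\ x\le t\}\,ds$. Apply the same bound to the variable that equals $x$ if $v>s$ and equals $2$ otherwise. Then integrate over $s$ and use Markov's inequality.

**(D1).** We have $K_h(x_i-x)\le w_i(x)\le2K_h(x_i-x)$. By the unweighted form of (10), uniformly in $x$,

$$\frac1n\sum_iK_h(x_i-x)\varphi_i\varphi_i^\top=\int_{x+hu\in[0,1]}K(u)\varphi(u)\varphi(u)^\top q_0(x+hu)\,du+o(1).$$

The integral is at most $(\max q_0)I$. It is at least $\min q_0$ times one of the two positive definite matrices $\int_{\pm u>0}K\varphi\varphi^\top$.

**(D2).** Let $\tilde Z$ have rows $(z_i-E(z_i\mid x_i))^\top$. By the law of large numbers, $\tilde Z^\top Z/n\to\Sigma$. Given the $x_i$, these rows are independent, bounded and centred. So, whenever (D1) holds,

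$$E\big(\operatorname{tr}\tilde Z^\top H\tilde Z\mid x_1,\dots,x_n\big)\le C\operatorname{tr}H=O(1/h).$$

Since $0\preceq H\preceq I$, Cauchy–Schwarz gives $\tilde Z^\top HZ=O_p(\sqrt{n/h})=o_p(n)$. With probability tending to one, all unit vectors $\alpha$ therefore satisfy

$$cn\le\alpha^\top\tilde Z^\top(I-H)Z\alpha\le C\sqrt n\,\{\alpha^\top Z^\top(I-H)Z\alpha\}^{1/2}.$$

Thus $\lambda_n\ge cn$. ∎

The theorem holds along every sequence of designs satisfying the conditions with given constants, and hence uniformly over such designs. By the proposition, it holds for these random designs, both conditionally (in probability) and unconditionally. The proofs of (D1) and (D2) use only that $q_0$ is bounded between positive constants. So part (a) needs no smoothness of the design.

### An explicit counterexample to (1)

Take $n$ even. Use each point $2j/n$, $1\le j\le n/2$, twice: once with $z=1$ and once with $z=-1$. Take standard normal responses, $h=n^{-1/5}$, $p=1$ and $K(u)=\frac34(1-u^2)_+$.

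All hypotheses of [1, Theorem 5] hold, including orthogonality. Condition (D3) holds with $q_0=q=1$, and it implies (D1) as above. Since $HZ=0$, we have $\lambda_n=n$. So part (b) applies and contradicts (1). Dropping $z$ gives a counterexample to [1, Theorem 3].

This kernel and degree are the ones used in the simulations of [1]. Here $\varphi(u)=(1,\sqrt5u)^\top$, and with $s=|t|/2\le1$,

$$\Gamma(t)=\tfrac6{35}\,(6-70s^2+105s^3-56s^5+15s^7).$$

Hence

$$\kappa_1=\frac{36}{35},\qquad\kappa_2=\frac{4152}{5005},\qquad\rho=\frac{346}{429}\approx0.807 .$$

The nominal 5% test of [1] has limiting size about 3.35%. Comparing $T/\rho$ with $\chi^2_{d/\rho}$ gives limiting size 5%.

## 5. Two remarks

**Other estimators.** The theorem is unchanged if $\alpha$ in the first supremum is fixed at any estimator $\check\alpha=\alpha_0+O_p(n^{-1/2})$. The resulting statistic is at most $T$.

For a lower bound, take $f=P\eta+Z(\check\alpha-\alpha_0)$ and $g=P_M\eta$. Then $\|f\|_\infty=o_p(1)$ and $\|f-g\|=O_p(1)$. By (4), with probability tending to one,

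$$\Lambda(f)\ge\|g\|^2-\|f-g\|^2-C\|f\|_3^3 .$$

So (9) still holds. Similarly, since $T=O_p(1/h)$, an unknown dispersion may be replaced by any estimate with relative error $o_p(h^{1/2})$.

**Theorem 2 of [1].** The exact deviance decomposition in Theorem 1 of [1] is unaffected by our correction. Their Theorem 2, which we do not use, is affected. It states that the integrated log-likelihood differs by $O(h^{p+1})$ from the log-likelihood at the averaged fit.

For standard normal responses and $k=0$, the averaged fit is $Hy$, and the difference is exactly $\frac12y^\top(H-H^2)y$. Under (D3), (11) shows that its mean is asymptotic to $(\kappa_1-\kappa_2)/(2h)$. Its variance is at most $\frac12\operatorname{tr}H=O(1/h)$. So the difference, as printed without normalization, tends to infinity in probability.
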